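# Sharp Finite-Size Scaling of Coordination Entropy: Optimal Clusters, Magic Numbers and an $N^{5/6}$ Law

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**. When each site of a lattice cluster has as many states as it has neighbors, the entropy per site falls short of its bulk value by an amount of order $N^{-1/d}$. We minimize this deficit over all $N$-site clusters and obtain its exact leading coefficient on eight lattices. On the simple cubic lattice we also determine the coefficient of $N^{-2/3}$. It is an explicit periodic function of $3N^{1/3}$, with cusps at the magic numbers and a first-order change of the optimal shape in every period. For about 61% of all sizes, every optimal cluster is close to a distorted box and differs from a cube by a number of sites of exact order $N^{5/6}$. The $N^{3/4}$ law known for bond counting therefore fails, and it does so even for an arbitrarily weak nonlinear dependence on coordination.

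## I. INTRODUCTION

Wu, Guan, Zhang and Zhang [1] introduced a lattice model in which the number of states of a site equals its coordination number. The number of labeled configurations is then the product of the degrees, known in chemical graph theory as the Narumi–Katayama index [2]. From a surface-to-volume argument and fits to particular clusters, they found an entropy deficit $\Delta s_N\sim N^{-1/d}$. They also proposed an expansion $C_1N^{-1/d}+C_2N^{-2/d}+\cdots$ and suggested that complete shells give magic-number clusters. The coefficients were not determined, and competing shapes were not compared.

Optimal shapes are well understood when the cost of a cluster is its number of missing bonds. Wulff limit shapes are known on many lattices [3–6]. On the cubic lattice, an optimum is a nearly cubic box carrying an incomplete layer [7]. Every optimum lies within $O(N^{3/4})$ sites of a cube, and this exponent is sharp [8,9]. The continuum stability method gives only $O(N^{5/6})$ there [10]. The entropy of Ref. [1], however, is a nonlinear function of coordination, like the square-root bond-cutting energy of metals [11], and these results do not determine its optimal clusters.

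How much entropy can $N$ sites have, and which shapes attain it? We find $C_1$ for all eight lattices of Ref. [1], allowing arbitrary rough, porous or disconnected clusters. Our principal results concern the simple cubic lattice, where we find $C_2$ for all $N$, locate a shape transition, and prove a sharp $N^{5/6}$ law. All decimals below are evaluations of closed formulas.

## II. METHODS

### A. The entropy deficit

A *cluster* $A$ is a set of $N$ sites, none isolated, in a $d$-dimensional lattice of coordination number $z$. Let $m_x$ be the number of neighbors of $x\in A$ outside $A$, so that $x$ has $z-m_x$ states. As in Ref. [1], $\Omega(A)$ counts configurations up to the lattice symmetries that preserve $A$. Put

$$\Delta s(A)=\ln z-\frac{\ln\Omega(A)}{N},\qquad \Delta s_N^*=\min_{|A|=N}\Delta s(A).$$

A minimizer is called *optimal*. The symmetry group has at most 48 elements, so

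$$0\le N\Delta s(A)-E(A)\le\ln48,\qquad E(A)=\sum_{x\in A}f(m_x),\qquad f(m)=\ln\frac{z}{z-m}. \tag{1}$$

We write $R=N^{1/d}$, and $P=\sum_xm_x$ for the number of missing bonds. Convexity gives $f(m)\ge mf(1)$, and hence $E\ge f(1)P$.

Two classical inequalities are used. The Loomis–Whitney inequality [12] says that the three coordinate projections of a finite set $A\subset\mathbb Z^3$ have sizes $\pi_i$ with $\pi_1\pi_2\pi_3\ge|A|^2$. The sharp Sobolev inequality [13] says that, for a centrally symmetric convex body $W\subset\mathbb R^d$ and smooth compactly supported $U$,

$$\int\gamma(\nabla U)\ge d\,({\rm vol}\,W)^{1/d}\,\|U\|_{d/(d-1)},\qquad \gamma(p)=\max_{w\in W}w\cdot p. \tag{2}$$

### B. Bond currents

Table I assigns a polytope $W$ to each lattice with $d\ge2$. There $\rho$ is the site density, $v_1,v_2,v_3$ are planar unit vectors with sum zero, and

$$g_1=(1,1,1),\quad g_2=(1,-1,-1),\quad g_3=(-1,1,-1),\quad g_4=(-1,-1,1).$$

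On the honeycomb (HC) and diamond lattices, the bond vectors are reversed on the second sublattice.

TABLE I. Lattices and Their Polytopes.

| Lattice | Bond vectors | $\rho$ | Vertices of $W$ | $\rho\,{\rm vol}\,W$ |
|---|---|---|---|---|
| 2D-SQ | $\pm e_i$ | 1 | $f(1)(\pm1,\pm1)$ | $4f(1)^2$ |
| 2D-TRI | $\pm v_i$ | $2/\sqrt3$ | $\pm f(2)v_i$ | $3f(2)^2$ |
| 2D-HC | $v_i$ | $4/\sqrt{27}$ | $\frac12f(1)(v_i-v_j)$, $i\ne j$ | $\frac32f(1)^2$ |
| 3D-SC | $\pm e_i$ | 1 | $f(1)(\pm1,\pm1,\pm1)$ | $8f(1)^3$ |
| Diamond | $g_i$ | $1/8$ | $\pm2f(1)e_i$ | $\frac43f(1)^3$ |
| BCC | $\pm g_i$ | $1/4$ | $\pm f(2)g_i$, $\pm2f(2)e_i$ | $4f(2)^3$ |
| FCC | $\pm e_i\pm e_j$, $i\ne j$ | $1/2$ | signed permutations of $(f(4),2f(3)-f(4),0)$ | $\frac{16}3f(3)^3-2[2f(3)-f(4)]^3$ |

A *current* is a translation-invariant function $c(x,x')=-c(x',x)$ of finite range such that $\sum_{x'}c(x,x')=0$ and the *mean* $w=\frac12\sum_{x'}c(x,x')(x'-x)$ is independent of $x$. It is *admissible* if, in every cluster, the balances

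$$\beta_x=f(m_x)-\sum_{x'\notin A}c(x,x'),\qquad x\in A,$$

can all be made nonnegative by $O(P)$ transfers of bounded size and range. Bounding a cut by a flow is standard for pair energies (compare Ref. [14]). The transfers accommodate the nonlinearity of $f$.

**Lemma 1.** *Every vertex of $W$ is the mean of an admissible current.*

*Proof.* By symmetry, one vertex of each type suffices.

On SQ and SC, send $f(1)$ along each $e_i$. On HC, send $f(1),-f(1),0$ along $v_1,v_2,v_3$. On diamond, send $f(1)\,g_i\cdot e_1$ along $g_i$. The means are vertices of $W$. Since $|c|\le f(1)$, we have $\beta_x\ge0$ without transfers.

For TRI and BCC let $k=1$, and for FCC let $k=3$. Convexity gives $f(m)\ge\kappa(m-\theta)$ at all integers $0\le m<z$, where $\kappa=f(k+1)-f(k)$ and $\theta=k-f(k)/\kappa$. Choose *forward* bonds $F$ and a vector $u$ from Table II, and call the bonds in $-F$ *backward*. Send $\kappa$ along every forward bond, and an additional $-\kappa\theta$ from each $x$ to $x+u$. The mean $\kappa(\sum_{v\in F}v-\theta u)$ is the required vertex.

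TABLE II. Currents on the Remaining Lattices.

| Lattice | $F$ | $u$ | $\theta$ |
|---|---|---|---|
| 2D-TRI | $v_1,v_2,-v_3$ | $-v_3$ | 0.183 |
| BCC (a) | $g_1,-g_2,-g_3,-g_4$ | $g_1$ | 0.134 |
| BCC (b) | $g_1,g_2,-g_3,-g_4$ | $g_1+g_2$ | 0.134 |
| FCC | $(1,\pm1,0),(1,0,\pm1),(0,1,\pm1)$ | $(1,1,0)$ | 0.558 |

Let $\bar m_x$ count the missing backward bonds at $x$. Then

$$\beta_x/\kappa\ge2\bar m_x-\theta\mathbf 1_T(x)-\theta\mathbf 1_{T'}(x),$$

where $T=\{x\in A:m_x>0,\ x+u\in A\}$ and $T'=\{x\in A:x-u\notin A\}$. We assign to each member of $T$, and to each member of $T'$, a nearby *donor* with $\bar m\ge1$, which pays it $\kappa\theta$. It suffices that no donor pays more than $2/\theta$ times.

A site with $\bar m_x\ge1$ is its own donor. A member of $T'$ with $\bar m_x=0$ occurs only in case BCC (b), and $x-g_1$ is then a donor.

A member of $T$ with $\bar m_x=0$ misses a forward bond $v\ne u$. In every case $u-v$ is a sum of one or two forward bonds. This gives a forward path from $x+v\notin A$ to $x+u\in A$, which enters $A$ at a donor.

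On TRI and BCC this donor is $x+u$ or $x+u-v'$ with $v'\in F$. A donor therefore pays at most eight times in all, and $8\theta<2$.

On FCC, if some missing bond differs from $(1,-1,0)$, then $u-v\in F$ for that bond and we use $x+u$. Otherwise we use $x+(1,0,1)$. A donor $y$ pays at most once for itself in $T$ and once for $y-(1,0,1)$. It pays at most once more, either for $y-u\in A$ or for itself in $T'$, since these cases exclude each other. Finally, $3\theta<2$. ∎

### C. Slices of a cubic cluster

On SC, define

$$a=f(1)=\ln\tfrac65,\qquad b=f(2)-2f(1)=\ln\tfrac{25}{24},\qquad\eta=b/a\approx0.2239.$$

The second differences of $f$ increase, so

$$f(m)\ge am+b\binom m2. \tag{3}$$

A *line* is an axis-parallel lattice line, and a *slice* is a nonempty intersection with a plane $x_i=k$. A *rectangle* or *box* is a product of integer intervals. Let $\Pi=\pi_1+\pi_2+\pi_3$ be the number of lines meeting $A$, and let $\nu$ be the number of slices of $A$ that are not rectangles. Loomis–Whitney gives $\Pi\ge3R^2$.

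Each line meets $A$ in runs of consecutive sites. If $Y$ counts the runs beyond the first on each line, then $P=2\Pi+2Y$.

**Lemma 2.** $E(A)\ge2a\Pi+12bR+b\nu$.

*Proof.* A *corner* is a site together with two perpendicular missing bonds. If there are $K$ corners, Eq. (3) gives $E\ge aP+bK$. Each corner belongs to exactly one slice, and each slice has at least one corner of each of the four orientations.

Suppose a slice has exactly four corners. The right end of any run in its top row is a northeast corner. So is the upper end of any run in its rightmost column, and these ends must therefore all coincide. The same argument for the other orientations shows that the slice contains the whole border of its bounding rectangle. If the slice is not a rectangle, it misses an interior site, whose row and column each contain an extra run.

Each line lies in two planes. Hence $Y$ is at least the number of nonrectangular slices with four corners. Every other nonrectangular slice has at least five corners. The numbers of slices in the three directions have product at least $N$, and hence sum at least $3R$. The claim follows because $2a\ge b$. ∎

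Call $A$ *low* if $E(A)\le6aR^2+C_0R$ for a fixed constant $C_0$, on which implied constants may depend. A low cluster has $\Pi\le3R^2+O(R)$ and $Y=O(R)$.

Let $\xi_{i,k}\pi_i$ be the number of sites of $A$ in the plane $x_i=k$, so that $0\le\xi_{i,k}\le1$. For $0<\delta\le3/4$, define the *core*

$$B(\delta)=I_1\times I_2\times I_3,\qquad I_i=\{k:\xi_{i,k}\ge1-\delta\}.$$

The next lemma is a form of the Loomis–Whitney stability theorem of Ref. [15], proved here by slicing as in Ref. [16].

**Lemma 3.** *For a low cluster, $\pi_i=R^2+O(R^{3/2})$ and $|I_i|=N/\pi_i+O(1/\delta)$. Moreover,*

$$|B(\delta)\setminus A|=O(R^2),\qquad|A\setminus B(\delta)|=O(R^2/\delta).$$

*Proof.* A slice with $n$ sites meets at least $2\sqrt n$ lines in its plane. Sum over the slices perpendicular to axis $i$, and use $\sum_k\xi_{i,k}=N/\pi_i$. This gives

$$\Pi-3R^2\ge(\sqrt{\pi_i}-R)^2\Big(1+\frac{2R}{\sqrt{\pi_i}}\Big)+2\sqrt{\pi_i}\sum_k\sqrt{\xi_{i,k}}\,\big(1-\sqrt{\xi_{i,k}}\big).$$

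The left side is $O(R)$. Thus $\sqrt{\pi_i}=R+O(\sqrt R)$, and the last sum is $O(1)$. Since $1-\sqrt\xi\ge(1-\xi)/2$,

$$\sum_{k\notin I_i}\xi_{i,k}=O(1/\delta),\qquad\sum_{k\in I_i}(1-\xi_{i,k})=O(1).$$

These give the estimates for $|I_i|$ and $|A\setminus B(\delta)|$. By Loomis–Whitney,

$$|B(3/4)|=\frac{N^3}{\pi_1\pi_2\pi_3}+O(R^2)\le N+O(R^2).$$

Hence $|B(3/4)\setminus A|=O(R^2)$, and $B(\delta)\subset B(3/4)$ gives the remaining estimate. ∎

## III. RESULTS

### A. The leading coefficient

**Theorem 1.** *On each of the eight lattices,*

$$\Delta s_N^*=C_1N^{-1/d}\big[1+O(N^{-1/(2d)})\big], \tag{4}$$

*with $C_1$ given in Table III. For $d\ge2$, $C_1=d(\rho\,{\rm vol}\,W)^{1/d}$.*

TABLE III. Sharp Leading Coefficients.

| Lattice | Shape attaining $C_1$ | $C_1$ | Value |
|---|---|---|---|
| 1D-C | segment | $3\ln2$ | 2.079 |
| 2D-SQ | square | $4\ln\frac43$ | 1.151 |
| 2D-TRI | hexagon | $2\sqrt3\ln\frac32$ | 1.405 |
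| 2D-HC | hexagon | $\sqrt6\ln\frac32$ | 0.993 |
| 3D-SC | cube | $6\ln\frac65$ | 1.094 |
| Diamond | octahedron | $36^{1/3}\ln\frac43$ | 0.950 |
| BCC | rhombic dodecahedron | $3\cdot4^{1/3}\ln\frac43$ | 1.370 |
| FCC | truncated octahedron | $3\big[\frac23\ln^3\frac{16}9-2\ln^3\frac{32}{27}\big]^{1/3}$ | 1.468 |

*Proof.* For a segment, Burnside's lemma gives $\Omega=\frac12(2^{N-2}+2^{\lceil N/2\rceil-1})$, while a disconnected chain has $E\ge4\ln2$. This settles $d=1$. For $d\ge2$, it suffices by Eq. (1) to show that $\min E=C_1R^{d-1}+O(R^{d-3/2})$.

*Lower bound.* We may assume $P=O(R^{d-1})$. Let $L=\sqrt R$. Take a smooth $\varphi\ge0$, supported in a ball of radius $L$, with $\rho\int\varphi=1$ and $|\nabla^j\varphi|=O(L^{-d-j})$ for $j\le3$. For $y\in\mathbb R^d$, put $\lambda(x)=\varphi(x-y)$ and $U(y)=\sum_{x\in A}\varphi(x-y)$.

Fix a current from Lemma 1, with mean $w$. Moving a bounded term a bounded distance changes a $\lambda$-weighted sum by a function of $y$ with $L^1$ norm $O(1/L)$. Therefore, up to an error of norm $O(P/L)$, admissibility gives

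$$\sum_{x\in A}f(m_x)\lambda(x)\ \ge\sum_{x\in A,\,x'\notin A}c(x,x')\frac{\lambda(x)+\lambda(x')}2=\frac12\sum_{x\in A}\sum_{x'}c(x,x')[\lambda(x')-\lambda(x)].$$

The equality uses antisymmetry and $\sum_{x'}c(x,x')=0$.

Replace $\lambda(x')-\lambda(x)$ by $\frac12(x'-x)\cdot[\nabla\lambda(x)+\nabla\lambda(x')]$. The total error has norm $O(N/L^3)$. The vector $c(x,x')(x'-x)$ is symmetric in $x$ and $x'$, so replacing $\nabla\lambda(x')$ by $\nabla\lambda(x)$ does not change the sum over pairs inside $A$. On the other pairs this replacement costs $O(P/L^2)$. What remains is $\sum_{x\in A}w\cdot\nabla\lambda(x)=-w\cdot\nabla U(y)$.

Maximizing over the finitely many vertices $w$ and integrating over $y$ gives

$$E\ge\rho\int\gamma(\nabla U)-O(R^{d-3/2}).$$

Let $\hat A$ be the union of the Voronoi cells of $A$, which has volume $N/\rho$. Equation (2) and Hölder's inequality give

$$\rho\int\gamma(\nabla U)\ge C_1R^{-1}\rho\int_{\hat A}U.$$

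There are $O(L^{d+1}P)$ pairs $x\in A$, $x'\notin A$ at distance $O(L)$. To see this, fix a path of $O(L)$ bonds for each of the $O(L^d)$ translation classes of pairs. The path of each such pair contains a missing bond, and each missing bond lies on $O(L)$ translates of a given path.

Since $\varphi=O(L^{-d})$ and $\rho\int U=N$, it follows that $\rho\int_{\hat A}U=N-O(LP)$. This proves the lower bound.

*Upper bound.* Cut $rW$ out of the lattice. On HC and diamond, first shift each facet by $O(1)$ so that it bisects the bonds perpendicular to it. Discard any isolated sites, which can occur only near edges.

Away from edges, only the outermost lattice plane of a facet loses bonds. If its sites lose $k$ bonds each and the mean plane spacing is $h$, the cost per unit area is $\rho hf(k)$. The pairs $(k,h)$ are:

- $(1,1)$ on SQ and SC, $(1,3/4)$ on HC, and $(1,2/\sqrt3)$ on diamond;
- $(2,\sqrt3/2)$ on TRI and $(2,\sqrt2)$ on BCC;
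- $(3,2/\sqrt3)$ and $(4,1)$ on the $\{111\}$ and $\{100\}$ facets of FCC.

In each case $hf(k)$ is the distance from the origin to that facet of $W$. The cluster therefore has $\rho r^d\,{\rm vol}\,W+O(r^{d-1})$ sites and $E=d\rho r^{d-1}\,{\rm vol}\,W+O(r^{d-2})$.

Choose $r$ so that between $2$ and $O(R^{d-1})$ of the $N$ sites are left over. Placing them in a separate compact cluster costs $O(R^{(d-1)^2/d})$, which is $O(R^{d-3/2})$ for $d=2,3$. ∎

### B. The second coefficient on the simple cubic lattice

Let $t=3R-\lfloor3R\rfloor$, and let $\Phi_\eta$ be the continuous function of period 1 given on $[0,1]$ by

$$\Phi_\eta(t)=\min\big\{(4+2\eta)\sqrt t-4t,\ \ 2(1-t)\big\}.$$

The first expression is the smaller one for $t<t_*$, where

$$t_*=\tfrac14\Big(2+\eta-\sqrt{\eta^2+4\eta}\Big)^2\approx0.3915.$$

**Theorem 2.** *On the simple cubic lattice,*

$$\Delta s_N^*=6a\,N^{-1/3}+\big[12b+a\Phi_\eta(t)\big]N^{-2/3}+O(N^{-7/10}). \tag{5}$$

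*Proof.* We show that $\min E=6aR^2+[12b+a\Phi_\eta(t)]R+O(R^{9/10})$. For integers $\ell_i=R+O(\sqrt R)$, put

$$X=3R-\sum_i\ell_i,\qquad Q=\frac1{2R}\sum_i(\ell_i-R)^2.$$

Then $X\equiv t\pmod1$, and direct expansion gives

$$\begin{aligned}\ell_1\ell_2\ell_3&=N-(X+Q)R^2+\tfrac12X^2R+O(R^{3/2}),\\ \textstyle\sum_{i<j}\ell_i\ell_j&=3R^2-(2X+Q)R+\tfrac12X^2.\end{aligned} \tag{6}$$

*Step 1: two constructions.* A box has $E=2a\sum_{i<j}\ell_i\ell_j+4b\sum_i\ell_i+O(1)$. Place an *island* of $M$ sites at a corner of one face, in the form of a square completed by at most two further rows.

The island adds $4\sqrt M+O(1)$ missing bonds. It creates $4\sqrt M+O(1)$ corners along its rim and covers $2\sqrt M+O(1)$ old ones. Only $O(1)$ sites have $m_x\ge3$. The island therefore costs $(4a+2b)\sqrt M+O(1)$.

For $t\le t_*$, take sides that differ by at most one and have $X=t$. The box has at most $N$ sites, and $M=tR^2+O(R)$ sites remain for the island. By Eq. (6),

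$$E=6aR^2+\big[12b+a\big((4+2\eta)\sqrt t-4t\big)\big]R+O(\sqrt R).$$

For $t>t_*$, start from sides that differ by at most one and have $X=t-1$. Move one unit at a time from $\ell_2$ to $\ell_1\ge\ell_2$ until the volume is at most $N$. There are $O(\sqrt R)$ moves, each lowering the volume by $O(R^{3/2})$. Thus $Q=1-t+O(R^{-1/2})$, and the remaining $O(R^{3/2})$ sites form an island of cost $O(R^{3/4})$. Hence

$$E=6aR^2+[12b+2a(1-t)]R+O(R^{3/4}).$$

This proves the upper bound.

*Step 2: decomposing an arbitrary competitor.* For the lower bound we may assume that $A$ is low. Set $\delta=R^{-1/5}$, $B=B(\delta)$ and $\ell_i=|I_i|$. Lemma 3 and Eq. (6) give $\ell_i=R+O(\sqrt R)$ and $X=O(1/\delta)$.

Call a line *empty* if it meets $B$ but not $A$, and let $HR$ be the number of empty lines. Since $|B\setminus A|=O(R^2)$, we have $H=O(1)$. A slice of $B$ perpendicular to axis $i$ contains at most $\delta\pi_i+HR=O(\delta R^2)$ sites outside $A$. Consequently:

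($\ast$) In each slice of $B$, all but $O(\delta R)$ rows and columns contain a site of $A$.

In particular, each empty line meets only $O(\delta R)$ others. The empty lines therefore cover at least $HR^2-O(\delta R^2)$ sites of $B$.

At least $3|B|^{2/3}\ge3R^2-O(R/\delta)$ lines meet $B$. Hence only $O(R/\delta)$ lines meet $A$ but not $B$. If a site of $A$ has at least two coordinates outside their sets $I_i$, all three lines through it are of this kind. By Loomis–Whitney there are $O((R/\delta)^{3/2})=O(\delta R^2)$ such sites.

The other sites of $A\setminus B$ form *layers*, such as $A\cap(I_1\times I_2\times\{k\})$ with $k\notin I_3$. Suppose this layer has $p\ell_1$ distinct first coordinates and $q\ell_2$ distinct second coordinates. It then has at most $pq\ell_1\ell_2$ sites, and it meets $p\ell_1+q\ell_2$ lines in its plane. These lines miss $B$, and no line is counted for two layers. Thus the sum over all layers satisfies $\sum(p+q)=O(1/\delta)$.

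Counting sites and lines now gives

$$\begin{aligned}N&\le|B|-HR^2+R^2\textstyle\sum pq+O(\delta R^2),\\ \Pi&\ge\textstyle\sum_{i<j}\ell_i\ell_j-HR+R\sum(p+q)-O(\delta R).\end{aligned}$$

Define $V=\sum pq-X-Q-H$ and $S=(2\Pi-6R^2)/R$. By Eq. (6), these two inequalities become

$$V\ge-O(\delta),\qquad S\ge2\Big[\sum(p+q-pq)-X+V\Big]-O(\delta). \tag{7}$$

*Step 3: incomplete layers force nonrectangular slices.* Suppose the layer in the plane $x_3=k$ has $q<1$. Choose $y\in I_2$ that is not one of its second coordinates.

By ($\ast$), for all but $O(\delta R)$ of its first coordinates $j$, the cluster contains a site $(j,y,\cdot)$. It also contains a site $(j,\cdot,k)$, but not $(j,y,k)$. The slice $x_1=j$ is therefore not a rectangle. This gives $pR-O(\delta R)$ nonrectangular slices. Likewise, $p<1$ gives $qR-O(\delta R)$ of them in the other direction.

Similarly, suppose the line $(\cdot,y,k)$ is empty. Applying ($\ast$) to the planes $x_2=y$ and $x_3=k$ shows that $\nu\ge R-O(\delta R)$.

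Call a layer *wide* if $\max(p,q)=1$, and *narrow* otherwise. A wide layer has $p+q-pq=1$. A narrow layer with $\mu=pq$ has

$$p+q-pq\ge\chi(\mu):=2\sqrt\mu-\mu.$$

Let $\mu_1$ be the largest $\mu$ of a narrow layer, or $0$ if there is none. We have shown that $\nu/R\ge2\sqrt{\mu_1}-O(\delta)$.

Let $X'$ be $X$ minus the number of wide layers, so that $X'\equiv t\pmod1$. Put $\sigma=\sum_{\rm narrow}\mu$ and $Z=\sum_{\rm wide}(1-pq)\ge0$. The definition of $V$ becomes

$$\sigma=X'+Q+H+Z+V\ \ge\ X'-O(\delta). \tag{8}$$

*Step 4: optimizing the layers.* Fix any $\eta'\in[0,2]$, and set $\Psi(y)=y+\frac12\Phi_{\eta'}(y)$. For an integer $n$ and $0\le s<1$,

$$\Psi(n+s)=n+\min\{\chi(s)+\eta'\sqrt s,\ 1\}.$$

Thus $\Psi$ is nondecreasing, and it changes by $O(\sqrt\delta)$ on any interval of length $O(\delta)$. We claim that

$$\sum_{\rm narrow}\chi(\mu)+\eta'\sqrt{\mu_1}\ge\Psi(\sigma). \tag{9}$$

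Write $\sigma=n+s$. The function $\chi$ is concave, with $\chi(0)=0$ and $\chi(1)=1$. Pushing pairs of arguments apart until one reaches $0$ or $1$ shows that $\sum\chi(\mu)\ge n+\chi(s)$. This proves Eq. (9) when $\mu_1\ge s$.

When $0<\mu_1<s$, we use instead

$$\sum\chi(\mu)\ge\sigma\Big(\frac2{\sqrt{\mu_1}}-1\Big)\ge n-s+\frac{2s}{\sqrt{\mu_1}}.$$

With $r=\sqrt{\mu_1/s}$, Eq. (9) then follows from $2/r+\eta'r-2-\eta'=(1-r)(2/r-\eta')\ge0$.

Combining Eqs. (7)–(9), we obtain

$$\begin{aligned}S+\eta'\nu/R&\ge2\Big[\sum_{\rm narrow}\chi(\mu)+\eta'\sqrt{\mu_1}-X'+V\Big]-O(\delta)\\&\ge2\big[\Psi(\sigma)-X'+V\big]-O(\delta)\\&\ge\Phi_{\eta'}(t)-O(\sqrt\delta).\end{aligned} \tag{10}$$

Lemma 2 states that $E\ge6aR^2+[12b+a(S+\eta\nu/R)]R$. Taking $\eta'=\eta$ completes the proof, since $R\sqrt\delta=R^{9/10}$. ∎

### C. The shape transition and the $N^{5/6}$ law

Let $D(A)$ be the least size of the symmetric difference between $A$ and a lattice cube of side $\lfloor R\rfloor$.

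**Theorem 3.** *Every optimal SC cluster differs in $O(N^{2/3})$ sites from a box with sides $L_i=R+O(\sqrt R)$. In particular, $D(A)=O(N^{5/6})$. Consider any sequence of optimal clusters with $N\to\infty$ and $t\to\tau$.*

*(i) If $0\le\tau<t_*$, then*

$$\frac1{2R}\sum_i(L_i-R)^2\to0,\qquad\frac\nu R\to2\sqrt\tau,\qquad D(A)=o(N^{5/6}).$$

*(ii) If $t_*<\tau<1$, then*

$$\frac1{2R}\sum_i(L_i-R)^2\to1-\tau,\qquad\frac\nu R\to0,$$

*and*

$$2\sqrt{1-\tau}-o(1)\le\frac{D(A)}{N^{5/6}}\le\frac4{\sqrt3}\sqrt{1-\tau}+o(1). \tag{11}$$

*Proof.* By Eq. (1) and Theorem 2, an optimal cluster is low and satisfies

$$S+\eta\nu/R\le\Phi_\eta(t)+o(1). \tag{12}$$

Let $B'$ be the smallest box containing $B(1/4)$. Suppose a plane with $\xi<1/4$ lay between two parallel planes with $\xi\ge3/4$. At least $\pi_i/4$ lines would then have extra runs, contradicting $Y=O(R)$ for large $N$. Thus $B(1/4)\subset B'\subset B(3/4)$.

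Lemma 3 now gives $|A\,\triangle\,B'|=O(R^2)$ and $L_i=\ell_i+O(1/\delta)$. It follows that

$$\frac1{2R}\sum_i(L_i-R)^2=Q+o(1),\qquad\sum_i(L_i-R)=O(1),\qquad D=R^2\sum_i|L_i-R|+O(R^2).$$

Three numbers with sum zero and sum of squares $2QR$ have absolute values summing to between $2\sqrt{QR}$ and $4\sqrt{QR/3}$. It therefore remains only to find the limits of $\nu/R$ and $Q$.

Subtracting Eq. (10) from Eq. (12) gives

$$(\eta-\eta')\,\nu/R\le\Phi_\eta(t)-\Phi_{\eta'}(t)+o(1).$$

For $\eta'$ near $\eta$, the right side tends to $2(\eta-\eta')\sqrt\tau$ in case (i) and to $0$ in case (ii). Taking $\eta'$ on both sides of $\eta$ gives the limits of $\nu/R$.

Now take $\eta'=\eta$, and recall that $\Phi_\eta(t)=2[\Psi(X')-X']$. Equations (7), (8), (10) and (12) force

$$V\to0,\qquad\Psi(\sigma)-\Psi(X')\to0,\qquad\sum_{\rm narrow}\chi(\mu)\le\Psi(\sigma)+o(1). \tag{13}$$

In case (i), $\Psi$ is strictly increasing on each interval $[n,n+t_*]$. Together with Eq. (8), this gives $\sigma-X'\to0$, and hence $Q\to0$.

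In case (ii), $\nu=o(R)$. Step 3 then gives $H=Z=0$ for large $N$, and $\mu_1\to0$. If there are narrow layers, Eq. (13) gives

$$\sigma\big(2/\sqrt{\mu_1}-1\big)\le\sigma+1+o(1).$$

Thus $\sigma\to0$, and so $\Psi(X')\to0$. Since $\Psi(n+t)=n+1$ for $t>t_*$, we must have $X'=t-1$ for large $N$. Equation (8) now gives $Q\to1-\tau$. ∎

The sequence $3N^{1/3}$ is equidistributed modulo 1 by Fejér's theorem [17]. The sizes with $t>t_*$ therefore have natural density $1-t_*\approx0.608$.

## IV. DISCUSSION

Theorem 1 turns the scaling law of Ref. [1] into a sharp bound for all clusters. On SQ, SC, HC and diamond, the leading constant comes from bond counting, because the optimal facets lose one bond per site. On TRI, BCC and FCC they lose several, and spreading the missing bonds over more sites could conceivably save entropy. Lemma 1 excludes any such gain at leading order.

Theorem 2 shows that optimal cubic clusters have no expansion with a constant $C_2$. The limit points of the coefficient fill the interval

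$$\big[\,12b,\ 12b+a(2+\eta)^2/4\,\big]\approx[0.490,\ 0.715].$$

The minimum occurs exactly where $3N^{1/3}$ approaches an integer, that is, near $N=n^3$, $n^2(n+1)$ and $n(n+1)^2$. This makes the magic-number proposal of Ref. [1] precise on this lattice. The penalty rises linearly below each magic size and as a square root above it. That packing effects contribute at the same order as edges was observed by Marks [18] for model FCC particles; Eq. (5) gives the exact optimum at that order for the present model.

The shape transition has a simple cause. An island creates additional edge sites, whereas changing the aspect ratio of a box at fixed $\sum_i\ell_i$ does not. Under bond counting, $\eta=0$, so $t_*=1$ and the island construction is never beaten. For $\eta>0$, the distorted box wins over part of every period. At $t_*$, the distortion $Q$ jumps from $0$ to $1-t_*$.

Apart from Eq. (1), the proofs of Theorems 2 and 3 use only Eq. (3), equality in it for $m\le2$, and $0<b<2a$. They therefore hold for $\min E$ and its minimizers for every finite site cost with these properties. This includes the square-root law $f(m)=\sqrt6-\sqrt{6-m}$ [11], and it includes arbitrarily small $b/a$, for which $1-t_*\sim2\sqrt{b/a}$. The $N^{3/4}$ law [8] is thus unstable under many-body perturbations. The exponent $5/6$, which overestimates the fluctuations for bond counting [10], is here attained by *every* optimum for a positive density of sizes.

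We have determined $C_2$ only on SC. Its values on BCC, FCC and diamond remain open, as do the shapes at the coexistence point $t_*$. We do not claim that the error exponents in Eqs. (4) and (5) are optimal.

## V. CONCLUSIONS

The smallest entropy deficit of an $N$-site cluster has an explicit leading coefficient on all eight lattices of the coordination-number model. On the simple cubic lattice, its second coefficient is the periodic function $12b+a\Phi_\eta(3N^{1/3})$. The two branches of this function are attained by a cube with an island and by a distorted box. On the second branch, every optimal cluster deviates from the cube by order $N^{5/6}$ sites, and no optimal cluster deviates by a larger order.
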